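\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\bits}{\{0,1\}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Exp}{\mathbf{E}}
\newcommand{\kl}{\mathrm{kl}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cclass}{\mathcal{C}_{\epsilon,d}}
\newcommand{\lik}{\mathcal{L}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{The Exact Sample Complexity of Learning\\ Finite-Memory Binary Sources at Every Bias}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how long a trajectory is needed to learn all transitions of an order-$d$ binary source of bias at most $\epsilon$, to relative accuracy $\gamma$ and with confidence $1-\delta$.
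Sk\'orski found this length for $\epsilon<\frac3{10}$, up to factors depending on $\epsilon$, and left larger biases and the dependence on $\epsilon$ open.
We settle both questions. With $b=\frac12-\epsilon$, the length is
$(1-\gamma)\gamma^{-2}b^{-d}\bigl(\epsilon^{-1}\ln(1+\epsilon d)+b^{-1}\ln\frac1\delta\bigr)$
up to \emph{universal} constants, for every $d$, every $\epsilon<\frac12$, every $\delta\le\frac14$ and every accuracy at which data are needed.
We also identify the \emph{exact leading constant}, by one formula that covers growing memory, growing confidence and their joint limits.
The main tools are an additive bound on hitting times and a simulation of the trajectory from independent Poisson samples.
\end{abstract}

\section{Introduction}

A binary source of memory $d$ is described by $2^d$ coins, one for each context, and a trajectory tosses some of them exponentially less often than others.
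Sk\'orski~\cite{skorski}, motivated by the validation of entropy sources, asked for the number $n^\star$ of bits needed to learn all these coins to relative accuracy $\gamma$ when each has bias at most $\epsilon$.
With $b=\frac12-\epsilon$, his main theorem is
\[
 n^\star\asymp_\epsilon\gamma^{-2}b^{-d}\bigl(\ln(d+1)+\ln\tfrac1\delta\bigr)
 \qquad\text{for }0<\epsilon<\tfrac3{10},\quad\gamma\le\min\{\tfrac\epsilon4,\tfrac1{12}\},\quad\delta\le\tfrac14.
\]
His upper bound compares hitting times with return times, and he shows that their worst ratio is unbounded from $\epsilon=\frac3{10}$ on.
Does learning also become harder there?

It does not. For all $d\ge1$, $0<\epsilon<\frac12$, $0<\gamma<2\epsilon$ and $0<\delta\le\frac14$ we prove, with universal constants,
\begin{equation}\label{eq:order}
 n^\star\;\asymp\;\frac{1-\gamma}{\gamma^2\,b^{d}}\,
 \Bigl(\underbrace{\frac{\ln(1+\epsilon d)}{\epsilon}}_{\text{many rare windows}}
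 +\underbrace{\frac{\ln(1/\delta)}{b}}_{\text{the rarest window}}\Bigr).
\end{equation}
For $\gamma\ge2\epsilon$ no data are needed. We then sharpen \eqref{eq:order} to an asymptotic equality.

\subsection{Contributions}

The upper bounds reduce estimation to tests between two values of one row, and control each test by a hitting time.
The lower bounds show that many of these tests can be made essentially independent.
Below, $a=1-b$, $\pi$ is the stationary law, and $t_w$ is the expected time to reach the window $w$ from the worst start.

\begin{enumerate}
\item \textbf{An additive hitting-time bound} (Theorem~\ref{thm:hit}).
If $G(w)\le1/b$ is the expected number of visits to $w$ in the first $d$ steps from $w$, then at every bias
\[\boxed{\;t_w\le G(w)/\pi(w)+d\,a^d\cdot b^{-d}.\;}\]
For fixed $\epsilon$ the last term is exponentially smaller than $b^{-d}$, the time scale of learning.

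\item \textbf{All parameters, universal constants} (Theorem~\ref{thm:order}).
Formula \eqref{eq:order} has no threshold at $\frac3{10}$.
It also shows how the price of covering all windows passes from $d$, when $\epsilon\le1/d$, to $\ln d$ at constant bias.

\item \textbf{The exact constant} (Theorem~\ref{thm:exact}).
For explicit exponents $\kappa$ and $I$, defined in Section~\ref{sec:exponents},
\[\boxed{\;n^\star=(1+o(1))\max\Biggl\{\frac{\ln\frac1\delta}{I},\ \max_{1\le k\le d}\frac{\ln\sum_{j\le k}\binom dj+\ln\frac1\delta}{\kappa\,a^kb^{d-k}}\Biggr\}\;}\]
whenever $\frac b\epsilon\ln(1+\epsilon d)+\ln\frac1\delta\to\infty$.
All four parameters may vary, and $\gamma$ need not be small.
\end{enumerate}

\section{Related work}

\subparagraph*{Kernel estimation.}
The closest work is~\cite{skorski}. From it we take the problem, the majorization of window masses (Proposition~\ref{prop:major}), a bound on exponential moments of hitting times, and the idea of perturbing the memoryless source at its rare windows.
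For general chains, Wolfer and Kontorovich~\cite{wk} bound the cost of rowwise estimation through the least stationary mass and the pseudo-spectral gap, and Chan, Ding and Li~\cite{cdl} through the $k$-cover time.
Bensimon, Kontorovich and Wolfer~\cite{bkw} remove mixing assumptions by measuring the error in R\'enyi divergence rate, a loss that does not require every rare row to be accurate.
The time needed merely to \emph{see} every word has been studied for a uniform source~\cite{mori} and for independently drawn weighted words~\cite{bgp}.

\subparagraph*{Standard tools and their limits.}
Fano's inequality with one perturbed row, used in~\cite{skorski}, gives the order of $n^\star$ at fixed bias.
The leading constant, however, is governed by the Chernoff information~\cite{chernoff}, and to reach it we perturb many rows at once.
The Poisson form of this exponent plays the same role in exact community recovery~\cite{as}.
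Error exponents for testing two fixed Markov chains are classical (see~\cite{kazakos,wh}); here we need the worst pair in a class, uniformly in the memory.

\emph{Our route.}
The estimator follows Huber's idea~\cite{huber} of building an interval estimate from likelihood-ratio tests between its endpoints.
The hitting-time bound uses a Harnack-type comparison of two rows of $P^d$.
The lower bounds use exponential tilting as in~\cite{sgb}, and the non-overlapping codes of Gilbert~\cite{gilbert}.

\section{Preliminaries}

\subsection{Notation}

The symbols $\lesssim$, $\gtrsim$, $\asymp$ and $O(\cdot)$ hide universal constants unless a dependence is indicated, and $x\sim y$ means $x/y\to1$.
Limits are taken along arbitrary sequences of parameters, so they are uniform in the parameters not mentioned.
We write $\kl(x,y)$ for the binary relative entropy, and call $\sum_z\min\{Q_0(z),Q_1(z)\}$ the \emph{overlap} of two laws.
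It is twice the least average error of a test between them.

\subsection{The learning problem}

Put $a=\frac12+\epsilon$, $b=\frac12-\epsilon$ and $\rho=a/b$.
A source in $\Cclass$ whose last $d$ bits form the window $w$ emits the bit $v$ with probability $p(v\mid w)\in[b,a]$.
An estimator sees the initial window and $n$ further bits.
As in~\cite{skorski}, $n^\star$ is the least $n$ for which some estimator achieves
\begin{equation}\label{eq:goal}
 |\hat p(v\mid w)-p(v\mid w)|\le\gamma\,p(v\mid w)\qquad\text{for all }w\in\bits^d,\ v\in\bits
\end{equation}
with probability at least $1-\delta$, for every source in $\Cclass$ and every initial window.

If $\gamma\ge2\epsilon$, the constant guess $2ab$ satisfies \eqref{eq:goal}. We therefore assume throughout that
\[
 d\ge1,\qquad 0<\epsilon<\tfrac12,\qquad 0<\gamma<2\epsilon,\qquad 0<\delta\le\tfrac14 .
\]
Set $r=\frac{1+\gamma}{1-\gamma}$ and $b'=rb$; the condition on $\gamma$ says that $b<b'<a$.
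Condition \eqref{eq:goal} does not ask the two estimates in a row to sum to one.
If this is desired, replace the larger by one minus the smaller; the accuracy becomes $r\gamma$.

\subsection{The sliding-window chain}

The windows form a Markov chain $(W_t)$ with kernel $P$ and stationary law $\pi\ge b^d$.
We write $wv$ for the window reached from $w$ by emitting $v$, and put
\[
 \tau_w=\min\{t\ge0:W_t=w\},\qquad t_w=\max_u\Exp_u\tau_w,\qquad G(w)=\sum_{j=0}^{d-1}P^j(w,w).
\]
Paths of length $j\le d$ are determined by their endpoints, so $P^j(w,w)\le a^j$ and $G(w)\le1/b$.
Kac's formula reads $1+\sum_vp(v\mid w)\Exp_{wv}\tau_w=1/\pi(w)$.
The windows $0^d$ and $1^d$ are called \emph{constant}.

Let $P_0$ be the memoryless source with $p(0\mid\cdot)\equiv b$.
Under $P_0$ a window with $k$ ones has mass $m_k=a^kb^{d-k}$.
There are $V_k=\sum_{j\le k}\binom dj\ge2^k$ windows with at most $k$ ones.

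\begin{proposition}[Majorization by independent coins~\cite{skorski}]\label{prop:major}
For every source in $\Cclass$ and every convex $\varphi$, we have $\sum_w\varphi(\pi(w))\le\sum_{k=0}^d\binom dk\varphi(m_k)$.
\end{proposition}

\subsection{The two exponents}\label{sec:exponents}

Define $q\in(b,b')$, the Chernoff information $C$ of the coins $b$ and $b'$, and two derived constants by
\[
 C=\kl(q,b)=\kl(q,b'),\qquad \kappa=1-e^{-C},\qquad \kappa_0=1-e^{-C/(1-q)}.
\]
Let $T$ be the time $P_0$ takes to emit $d$ consecutive zeros. Splitting into attempts at each one gives
\begin{equation}\label{eq:pgf}
 \Exp z^T=\frac{(bz)^d}{1-az\sum_{j=0}^{d-1}(bz)^j},\qquad H:=\Exp T=\sum_{j=1}^db^{-j}=\frac{b^{-d}-1}{a}.
\end{equation}
With $\Gamma(\theta)=\ln\Exp e^{\theta T}$, let $I>0$ be the unique solution of
\begin{equation}\label{eq:I}
 I+(1-q)\,\Gamma(I)=C .
\end{equation}
Finally put $D=\frac b\epsilon\ln(1+\epsilon d)$ and $\Lambda=D+\ln\frac1\delta$.

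\begin{proposition}[Size of the exponents]\label{prop:size}
\leavevmode
\begin{enumerate}
\item[(i)] $\kappa\asymp b\gamma^2/(1-\gamma)$.
\item[(ii)] $I\asymp\kappa b^d$ and $I\le\kappa m_1$. If $db^d\to0$, then $I\sim\kappa_0\,ab^d$.
\item[(iii)] $\rho^{-(k-2)_+}\ln V_k\lesssim D/b$ for $0\le k\le d$, and $\max_{1\le k\le d}\rho^{-k}\ln V_k\asymp D$.
\end{enumerate}
\end{proposition}

\section{Results}

All proofs, including that of Proposition~\ref{prop:size}, are in Appendix~\ref{app:proofs}.

\subsection{Hitting times at every bias}

\begin{theorem}[Hitting times]\label{thm:hit}
For every source in $\Cclass$ and every window $w$:
\begin{enumerate}
\item[(i)] from every start, $\tau_w$ is stochastically dominated by $T$;
\item[(ii)] if $w$ is not constant, then $t_w\le2bH$ and $\pi(w)\ge\frac12b^{d-1}$;
\item[(iii)] $t_w\le G(w)/\pi(w)+d\rho^d$;
\item[(iv)] if $bd\ge2$, then $t_w\le\dfrac4{b\,\pi(w)}+\dfrac9{d\,b^d}$.
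\end{enumerate}
\end{theorem}

\emph{Intuition.}
From the worst start, $d$ steps reduce the expected remaining time by at most $d$.
From any other start, no string of $d$ bits is more than $\rho^d$ times likelier.
So after one block every start is, on average, within $d\rho^d$ of the worst one.
This agrees with the threshold of~\cite{skorski}: for fixed $\epsilon$, the product $\pi(w)t_w$ can be large only when $t_w$ is far below $b^{-d}$.

\subsection{Learning one window}

\paragraph{The estimator.}
Suppose that the window $w$ was followed $A$ times by the bit $v$ and $B$ times by the other bit.
With $\lik(x)=x^A(1-x)^B$, output
\begin{equation}\label{eq:est}
 \hat p(v\mid w)=(1+\gamma)\,\hat x,\qquad
 \hat x=\max\Bigl(\{b\}\cup\bigl\{x\in[b,a/r]:\ \lik(rx)\ge\lik(x)\bigr\}\Bigr).
\end{equation}
This estimate is accurate exactly when $p(v\mid w)\in[\hat x,r\hat x]$. It uses only the counts, $\epsilon$ and $\gamma$.

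\begin{theorem}[Error at one window]\label{thm:window}
For every source in $\Cclass$, every start, every window $w$ and every $\eta\in(0,1)$, the estimator \eqref{eq:est} violates \eqref{eq:goal} at $w$ with probability at most
\[
 \frac8\eta\,e^{-(1-\eta)\,n\,I_w},\qquad I_w=\max\Bigl\{I,\ \frac{\kappa}{1+t_w}\Bigr\}.
\]
\end{theorem}

\emph{Intuition.}
Each visit multiplies the error bound by $1-\kappa$, and visits come at least as fast as a Poisson process of rate about $1/t_w$.
Visits to $0^d$ come in runs, which changes the exponent to $I$.
No window of any source does worse than $0^d$ does under $P_0$.

\subsection{Lower bounds}

Put
\[
 N_0=\frac{\ln(1/\delta)}{I},\qquad N_1=\max_{1\le k\le d}\frac{\ln(V_k/\delta)}{\kappa\,m_k},\qquad N=\max\{N_0,N_1\}.
\]

\begin{theorem}[Lower bounds]\label{thm:lower}
\leavevmode
\begin{enumerate}
\item[(i)] $n^\star\gtrsim N_0$.
\item[(ii)] $n^\star\ge(1-o(1))N_0$ as $\delta\to0$.
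\item[(iii)] $n^\star\ge(1-o(1))N_1$ as $d\to\infty$.
\end{enumerate}
\end{theorem}

\emph{Intuition.}
For (iii) we select $V_k^{1-o(1)}$ windows of mass at most $m_k$ whose occurrences almost never overlap, and set each of their rows to $b$ or $b'$ at random.
The trajectory then tells us little more than independent Poisson samples of these rows.
Each row is misjudged with probability at least about $e^{-n\kappa m_k}$, and this must fall below about $\delta/V_k$.

\subsection{Sample complexity}

\begin{theorem}[Sample complexity for all parameters]\label{thm:order}
For all $d\ge1$, $0<\epsilon<\frac12$, $0<\gamma<2\epsilon$ and $0<\delta\le\frac14$,
\[
 n^\star\;\asymp\;N\;\asymp\;\frac{1-\gamma}{\gamma^2\,b^d}\Bigl(\frac{\ln(1+\epsilon d)}\epsilon+\frac{\ln(1/\delta)}b\Bigr).
\]
\end{theorem}

\begin{theorem}[Exact leading constant]\label{thm:exact}
In the same range, $n^\star\sim N$ whenever $\Lambda\to\infty$. The estimator \eqref{eq:est} attains this length.
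\end{theorem}

\begin{corollary}[Three limits]\label{cor:limits}
\leavevmode
\begin{enumerate}
\item[(i)] For fixed $\epsilon,\gamma,\delta$ and $d\to\infty$:\quad $n^\star\sim\kappa^{-1}\bigl(\max_{k\ge1}k\rho^{-k}\bigr)\,b^{-d}\ln d$.
\item[(ii)] For fixed $\epsilon,\gamma,d$ and $\delta\to0$:\quad $n^\star\sim I^{-1}\ln\frac1\delta$.
\item[(iii)] If $\gamma\to0$ and $\Lambda\to\infty$:\quad $\displaystyle n^\star\sim\frac{2a}{b\gamma^2}\,\max_{0\le k\le d}\frac{\ln(V_k/\delta)}{a^kb^{d-k}}$.
\end{enumerate}
\end{corollary}

\emph{Intuition.}
Allowing one more $1$ in a window multiplies the number of windows by about $d$ and their mass by $\rho$.
In (i), windows with a single $1$ are therefore the bottleneck when $\epsilon\ge\frac16$, and windows with about $1/(4\epsilon)$ ones when $\epsilon$ is small.
The factor $\max_kk\rho^{-k}$ occurs in~\cite{skorski} in the evaluation of a union bound; by (i), no estimator can avoid it.

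\section*{Conclusions}

The transition of normalised hitting times at $\epsilon=\frac3{10}$ does not affect the minimax cost of learning.
That cost is given by \eqref{eq:order} up to universal constants, and by $N$ to first order as soon as $\Lambda\to\infty$.
When $\Lambda$ stays bounded we determine only its order, and we have not optimised the universal constants.

\appendix
\section{Proofs}\label{app:proofs}

The proofs appear in the order of the statements. In proving a limit we pass to subsequences freely.

\subsection{The exponents}

For $0<x<y<1$ define $q_{xy}\in(x,y)$ and $C_{xy}$ by $C_{xy}=\kl(q_{xy},x)=\kl(q_{xy},y)$. For $s\in[0,1]$ put
\[
 \alpha_0=x^{1-s}y^s,\qquad \alpha_1=(1-x)^{1-s}(1-y)^s .
\]
Call $(x,y)$ \emph{critical} if $b\le x<y\le a$ and either $y=rx$ or $1-x=r(1-y)$.

\begin{lemma}[Two coins]\label{lem:coins}
\leavevmode
\begin{enumerate}
\item[(a)] If $1\le Z\le e^{C_{xy}/(1-q_{xy})}$, then $\min_s(\alpha_0+Z\alpha_1)=Z^{1-q_{xy}}e^{-C_{xy}}$. At the minimiser, $(\alpha_0,Z\alpha_1)$ is proportional to $(q_{xy},1-q_{xy})$.
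\item[(b)] Every critical pair has $C_{xy}\ge C$ and $q_{xy}\ge q$.
\item[(c)] $q\le\frac12$, $\ C\le\frac12\ln\frac1{4ab}$, $\ 2bC\le\kappa$, and $\kappa\le\kappa_0\le2\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $\bar q=q_{xy}$. Averaging the two expressions for $C_{xy}$ with weights $1-s$ and $s$ gives
$C_{xy}=\bar q\ln\frac{\bar q}{\alpha_0}+(1-\bar q)\ln\frac{1-\bar q}{\alpha_1}$.
The weighted AM--GM inequality now gives $\alpha_0+Z\alpha_1\ge Z^{1-\bar q}e^{-C_{xy}}$, with equality exactly when $\alpha_0/\alpha_1=Z\bar q/(1-\bar q)$.
The ratio $\alpha_0/\alpha_1$ ranges over $[\frac x{1-x},\frac y{1-y}]$.
This interval contains the required value, because $\kl(\bar q,y)\le(1-\bar q)\ln\frac{1-\bar q}{1-y}$ and hence $1\le Z\le\frac{1-\bar q}{1-y}$.

(b) Keeping each success with probability $b/x$ turns the coins $(x,rx)$ into $(b,b')$.
By data processing this cannot decrease $\alpha_0+\alpha_1$, so (a) with $Z=1$ gives $C_{x,rx}\ge C$.
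Exchanging the two outcomes covers the other critical pairs.

Next, $\int_x^y\frac{t-q_{xy}}{t(1-t)}\,dt=0$. Thus $q_{xy}$ is the mean of $[x,y]$ under a fixed positive weight, and it increases with both endpoints.
A critical pair has $x\ge b$ and $y\ge b'$. In the second case the latter holds because $y\ge1-a/r$ and $r-a-r^2b=(r-1)(a-rb)\ge0$.

(c) By monotonicity $q\le q_{ba}=\frac12$, so $C=\kl(q,b)\le\kl(\frac12,b)=\frac12\ln\frac1{4ab}$.
Hence $e^C\le\frac1{2b}$ and $C\le e^C-1=\kappa e^C\le\frac\kappa{2b}$.
Finally $\kappa\le\kappa_0\le1-e^{-2C}\le2\kappa$.
\end{proof}

We use the following standard estimate, a version of which appears in~\cite{skorski}:
\begin{equation}\label{eq:mgf}
 \Exp_ue^{\theta\tau_w}\le1+\frac{\theta\,\Exp_u\tau_w}{1-\theta t_w}\le\frac1{1-\theta t_w}\qquad(0\le\theta t_w<1).
\end{equation}
To see it, let $c=\theta/(1-\theta t_w)$ and $f(u)=1+c\,\Exp_u\tau_w$. Then $\theta f\le c$, so $Pf=f-c\le e^{-\theta}f$ off $w$.
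Thus $e^{\theta t}f(W_t)$, stopped at $\tau_w$, is a nonnegative supermartingale.

\begin{lemma}[Waiting for a run]\label{lem:run}
There is $\lambda>0$ with $e^{-\lambda t}\le\Prob\{T>t\}\le2e^{-\lambda(t+1)}$ for all integers $t\ge0$. Moreover
\[
 \lambda\le\min\bigl\{2b^d,\ ab^de^{2(d+1)b^d}\bigr\},\qquad
 \frac{\kappa_0}{H+2}\le I\le\min\Bigl\{\kappa_0\lambda,\ \frac{C}{1+(1-q)H}\Bigr\}.
\]
\end{lemma}

\begin{proof}
Let $u_t=\Prob\{T>t\}$, so that $a^t\le u_t\le(1-b^d)^{\lfloor t/d\rfloor}$.
Cutting a string in two gives $u_{s+t}\le u_su_t$, and joining two strings by a one gives $u_{s+t+1}\ge au_su_t$.
Fekete's lemma, applied to $u_t$ and to $au_{t-1}$, gives both tail bounds with $\lambda=-\lim\frac1t\ln u_t$.
Summing the upper one yields $H\le2/\lambda$, so $\lambda\le2b^d$.
The radius of convergence $z=e^\lambda$ is a zero of the denominator in \eqref{eq:pgf}.
Multiplying that denominator by $1-bz$ gives $z-1=ab^dz^{d+1}$, and $\lambda\le z-1$ gives the second bound on $\lambda$.

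The variable $T$ dominates an exponential variable of rate $\lambda$, so $\Gamma(\theta)\ge-\ln(1-\theta/\lambda)$ on $[0,\lambda)$.
In particular \eqref{eq:I} has a unique solution, and $\Gamma(I)\le C/(1-q)$ gives $I\le\kappa_0\lambda$.
Jensen's inequality $\Gamma(I)\ge IH$ gives the other upper bound.
Finally, apply \eqref{eq:mgf} to $P_0$ and $w=0^d$, where $t_w=H$. For $\theta=\kappa_0/(H+2)$ we get
\[
 \frac\theta{1-q}+\Gamma(\theta)\le-\ln(1-2\theta)-\ln(1-\theta H)\le-\ln(1-\kappa_0)=\frac C{1-q},
\]
so $I\ge\theta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:size}]
(i) For the pair $(b,b')$, the function $s\mapsto1-\alpha_0-\alpha_1$ is concave, vanishes at $0$ and $1$, and has maximum $\kappa$.
Its value at $\frac12$ therefore lies in $[\kappa/2,\kappa]$. Since $b'\le a$,
\[
 \kappa\asymp(\sqrt{b'}-\sqrt b)^2+(\sqrt a-\sqrt{1-b'})^2\asymp\frac{(b'-b)^2}{b'}=\frac{4b\gamma^2}{1-\gamma^2}.
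\]

(ii) The order and the limit follow from Lemma~\ref{lem:run} and $H+2\le(b^{-d}+1)/a$.
Also $1+(1-q)H\ge b^{-d}/(2a)$, so $I\le2aCb^d\le\kappa ab^{d-1}$ by Lemma~\ref{lem:coins}(c).

(iii) Let $f(k)=k\ln(1+d/k)$. This function is increasing and concave, with $f(0)=0$, $f\le d$ and $f(1/\epsilon)=D/b$.
For $k\ge1$, the bounds $\max\{2^k,(d/k)^k\}\le V_k\le(ed/k)^k$ give $\ln V_k\asymp f(k)$.
Now $f(k)\le(1+\epsilon k)f(1/\epsilon)$, and $\rho\ge1+4\epsilon$ gives $1+\epsilon k\le2\rho^{(k-2)_+}$. This proves the first claim.
The upper bound in the second follows from $\rho^{-k}\le2b\rho^{-(k-2)_+}$ for $k\ge1$.
For the lower bound, take $k=1$ if $\epsilon\ge\frac14$.
Otherwise take $k=\min\{d,\lfloor1/\epsilon\rfloor\}$, for which $\rho^k\le e^8$ and $f(k)\ge\frac12f(1/\epsilon)$.
\end{proof}

\subsection{Hitting times}

\begin{proof}[Proof of Theorem~\ref{thm:hit}]
(i) Generate the source together with independent marks, each present with probability $b$.
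When the current run of marks has length $i<d$, let a mark force the next bit to be $w_{i+1}$.
This is possible because every conditional probability is at least $b$.
A run of $d$ marks spells $w$, and the waiting time for it has the law of $T$.

(ii) By symmetry let $w$ begin with $0^j1$, where $1\le j<d$.
Let $e_i$ be the expected time, from the worst start, until the new bits spell $w_1\cdots w_i$. It is finite by the argument of (i).
Restarting after a mismatch gives $e_{i+1}\le e_i+1+ae_{i+1}$, that is, $e_{i+1}\le(e_i+1)/b$.
The numbers $H_i=\sum_{l=1}^ib^{-l}$ satisfy this recursion with equality, so $e_j\le H_j$.
After $0^j$ we need only wait for a one, so $e_{j+1}\le e_j+1/b$.
Hence $H_{j+1}-e_{j+1}\ge b^{-j-1}-b^{-1}\ge ab^{-j-1}$.
Each further step multiplies this gap by at least $1/b$, so $H-e_d\ge ab^{-d}\ge a^2H$. Thus $t_w\le e_d\le(1-a^2)H\le2bH$.

Write $\pi[x]$ for the stationary probability of a word $x$. Appending a bit multiplies it by at least $b$.
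By stationarity, $\pi[0^j1]=\pi[0^j]-\pi[0^{j+1}]=\pi[10^j]$.
In particular $\pi[10]=\pi[01]\ge b\max\{\pi[0],\pi[1]\}\ge b/2$. Therefore
\[
 \pi(w)\ge b^{d-j-1}\pi[10^j]\ge b^{d-2}\pi[10]\ge\tfrac12b^{d-1}.
\]

(iii) Let $g(u)=t_w-\Exp_u\tau_w\in[0,t_w]$.
The one-step equations and Kac's formula give $g=Pg-1+\mathbf 1_w/\pi(w)$. Iterating,
\[
 g(u)=P^dg(u)-d+\frac1{\pi(w)}\sum_{j<d}P^j(u,w).
\]
At a worst start $u^*$ we have $g(u^*)=0$, so $P^dg(u^*)\le d$. At $u=w$ we obtain
\begin{equation}\label{eq:tw}
 t_w\le G(w)/\pi(w)+P^dg(w).
\end{equation}
All entries of $P^d$ lie in $[b^d,a^d]$ and $g\ge0$, so $P^dg(w)\le\rho^dP^dg(u^*)\le d\rho^d$.

(iv) Compare the laws of the next $d$ bits from $w$ and from $u^*$.
Call a bit of a string \emph{good} if, given the preceding bits, it is at least as likely from $u^*$ as from $w$.
A string $z$ with at least two good bits has $P^d(w,z)\le\rho^{d-2}P^d(u^*,z)$.
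At each step one of the two values is good, so from $w$ the number of good bits dominates $\mathrm{Bin}(d,b)$.
It is at most one with probability at most $(1+2bd)e^{-bd}\le5e^{-2}<\frac34$.
Hence $P^dg(w)\le d\rho^{d-2}+\frac34t_w$. Insert this in \eqref{eq:tw}, and use $G(w)\le1/b$ and
\[
 4d\rho^{d-2}\le\frac{16\,(bd)^2e^{-bd}}{d\,b^d}\le\frac9{d\,b^d}.\qedhere
\]
\end{proof}

\subsection{The error at one window}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
\emph{Step 1 (four tests).}
Let $p=p(v\mid w)$. The ratio $\lik(rx)/\lik(x)$ is nonincreasing in $x$.
If $p<\hat x$, then $rp\le a$ and $\lik(rp)\ge\lik(p)$. If $p>r\hat x$, then $p/r\ge b$ and $\lik(p/r)\ge\lik(p)$.
So an error at $w$ means that one of at most four fixed sources $P'$ gives the trajectory at least the probability that $P$ does.
Each $P'$ differs from $P$ only at $w$, and the two values of $p(0\mid w)$ form a critical pair $(x,y)$.
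It suffices to bound each of these four events by $\frac2\eta e^{-(1-\eta)nI_w}$.

\emph{Step 2 (a criterion).}
By Markov's inequality, the event has probability at most $\max_u\tilde P^n\mathbf 1(u)$, where $\tilde P$ is any entrywise weighted geometric mean of $P$ and $P'$.
This matrix equals $P$ off row $w$. Its row $w$ is $(\alpha_0,\alpha_1)$, with $s\in[0,1]$ at our disposal.
Let $f_\theta(u)=\Exp_ue^{\theta\tau_w}\ge1$. Then $f_\theta(w)=1$ and $\tilde Pf_\theta=e^{-\theta}f_\theta$ off $w$. Consequently, if $f_\theta$ is finite and
\begin{equation}\label{eq:crit}
 e^\theta\bigl(\alpha_0f_\theta(w0)+\alpha_1f_\theta(w1)\bigr)\le1,
\end{equation}
then $\tilde Pf_\theta\le e^{-\theta}f_\theta$, and the event has probability at most $e^{-\theta n}\max f_\theta$.

\emph{Step 3 (the rate $\kappa/(1+t_w)$).}
By Lemma~\ref{lem:coins}, choose $s$ with $\alpha_0+\alpha_1\le1-\kappa$. Let $\theta=(1-\eta)\kappa/(1+t_w)$.
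By \eqref{eq:mgf}, $f_\theta\le1/(1-\theta t_w)\le1/\eta$.
Since $e^{-\theta}(1-\theta t_w)\ge1-\theta(1+t_w)\ge1-\kappa$, criterion \eqref{eq:crit} holds.

\emph{Step 4 (the rate $I$).}
By Theorem~\ref{thm:hit}(i), $f_I\le e^{\Gamma(I)}$.
Also $f_{(1-\eta)I}\le\Exp e^{(1-\eta)\lambda T}\le2/\eta$, because $I\le\lambda$ and $\Prob\{T\ge t\}\le2e^{-\lambda t}$.
The left side of \eqref{eq:crit} increases with $\theta$, so it remains to verify \eqref{eq:crit} at $\theta=I$.

Suppose first that $w$ is constant, say $w=0^d$. Then $f_I(w0)=1$ and $f_I(w1)\le Z:=e^{\Gamma(I)}$.
By Lemma~\ref{lem:coins}(b) and \eqref{eq:I}, $(1-q_{xy})\ln Z\le C-I\le C_{xy}-I$.
Lemma~\ref{lem:coins}(a) then supplies $s$ with $\alpha_0+Z\alpha_1\le e^{-I}$, as required.

Now let $w$ be non-constant, and put $(q_0,q_1)=(q_{xy},1-q_{xy})$.
Choose $s$ with $\alpha_v=e^{-C_{xy}}q_v\le e^{-C}q_v$.
Replacing row $w$ by $(q_0,q_1)$ gives a source in $\Cclass$ with the same hitting times of $w$.
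Kac's formula and Theorem~\ref{thm:hit}(ii), applied to that source, give
\[
 \sum_vq_v\,\Exp_{wv}\tau_w\le2b^{1-d}-1\le2abH .
\]
The inequality $\ln(1/u)\le(1-u)/\sqrt u$ at $u=4ab$, together with $2b\le\sqrt u$ and Lemma~\ref{lem:coins}(c), gives $2bC\le\frac12-2ab\le1-q-2ab$.
Since $I\le C/((1-q)H)$ and $t_w\le2bH$, it follows that
\[
 1-It_w\ge1-\frac{2bC}{1-q}\ge\frac{2ab}{1-q}.
\]
Inserting the last two displays in \eqref{eq:mgf},
\[
 \sum_vq_vf_I(wv)\le1+(1-q)IH\le e^{(1-q)\Gamma(I)}=e^{C-I},
\]
which proves \eqref{eq:crit}.
\end{proof}

\subsection{Lower bounds}

For a set $S$ of windows and $\vartheta\in\{b,b'\}^S$, let $P_\vartheta$ be $P_0$ with $p(0\mid w)=\vartheta_w$ for $w\in S$. We use the following reduction.
\begin{quote}
$(*)$\quad If $n\ge n^\star$ and $\vartheta$ is uniform, then from any fixed start $\vartheta$ can be recovered from $n$ bits with probability at least $1-\delta$.
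\end{quote}
Indeed, with $b''\in(b',a]$ in place of $b'$, an estimate satisfying \eqref{eq:goal} determines $\vartheta$, since $(1-\gamma)b''>(1+\gamma)b$.
For fixed $n$ the optimal recovery probability is continuous in $b''$, so we may let $b''\downarrow b'$.

\begin{lemma}[Poisson tests]\label{lem:poisson}
Let $F_0,F_1$ be positive probability mass functions on a countable set. Put $\psi(s)=\sum F_0^{1-s}F_1^s$ and $K=1-\min_{[0,1]}\psi$.
Let $Q_i$ be the law of a $\mathrm{Poisson}(\nu)$ number of independent draws from $F_i$, and let $\Omega$ be the overlap of $Q_0$ and $Q_1$. Then, for $0<\eta<\frac12$,
\[
 \Omega(2-\Omega)\ge e^{-2\nu K},\qquad \Omega\ge\exp\bigl(-(1+3\eta)\nu K-\eta^{-3}\bigr).
\]
\end{lemma}

\begin{proof}
We have $Q_0^{1-s}Q_1^s=e^{-\nu(1-\psi(s))}Q_s$, where $Q_s$ is the law of a Poisson sample of intensity $\nu F_0^{1-s}F_1^s$.
The first bound is the Cauchy--Schwarz inequality $(\sum\sqrt{Q_0Q_1})^2\le\Omega(2-\Omega)$.

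For the second, let $s$ minimise $\psi$ on $[\eta,1-\eta]$.
Under $Q_s$, the variable $X=\ln(Q_1/Q_0)$ has mean $\nu\psi'(s)$ and variance $\nu\psi''(s)$.
Put $\chi(x)=\max\{sx,-(1-s)x\}$. By Jensen's inequality and the subadditivity of $\chi$,
\[
 \Omega=e^{-\nu(1-\psi(s))}\,\Exp e^{-\chi(X)}\ge\exp\Bigl(-\nu K-\chi(\Exp X)-\tfrac12\sqrt{\Var X}\Bigr).
\]
If $s$ is interior, then $\Exp X=0$. If $s=\eta$, convexity and $\psi(1)=1$ give $0\le\psi'(s)\le K/(1-\eta)$. The case $s=1-\eta$ is symmetric.
In all cases $\chi(\Exp X)\le2\eta\nu K$.

To bound the variance, note that for real $x$
\[
 1-s+se^x-e^{sx}=\int_0^1\min\{s,t\}\,(1-\max\{s,t\})\,x^2e^{tx}\,dt\ge\frac{\eta^2}4\,x^2e^{sx}.
\]
Here we keep only $t\ge s$ if $x\ge0$, and only $t\le s$ otherwise.
Taking $x=\ln(F_1/F_0)$ and averaging under $F_0$ gives $\psi''(s)\le4K/\eta^2$.
Hence $\frac12\sqrt{\Var X}\le\sqrt{\nu K}/\eta\le\eta\nu K+\eta^{-3}$.
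\end{proof}

\subsubsection{The rarest window}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i) and (ii)]
Take $S=\{0^d\}$, the start $1^d$, and $n=n^\star$. By $(*)$, the two trajectory laws have overlap at most $2\delta$.
The trajectory is a sequence of independent, identically distributed \emph{cycles}.
A cycle consists of a waiting string of length $T$, which ends with the first $0^d$, followed by an independent run $0^R1$.
The law of the waiting string does not depend on $\vartheta$, and $\Prob\{R=j\}=\vartheta^j(1-\vartheta)$.
For these two geometric laws $\psi=\alpha_1/(1-\alpha_0)$, so Lemma~\ref{lem:coins}(a) with $Z=e^{C/(1-q)}$ gives $K=\kappa_0$.

\emph{Poisson comparison.}
By Lemma~\ref{lem:run}, the waiting strings can be coupled with a Poisson process of rate $\lambda$ so that each is at least as long as the corresponding gap.
The number of runs begun within $n$ bits is then at most the number of points in $[0,n]$.
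Thus the trajectory can be generated, without knowing $\vartheta$, from a $\mathrm{Poisson}(\lambda n)$ number of copies of $R$.
In Lemma~\ref{lem:poisson} with $\nu=\lambda n$ we therefore have $\Omega\le2\delta$.

The first bound of that lemma gives $2n\lambda\kappa_0\ge\ln\frac1{4\delta(1-\delta)}\gtrsim\ln\frac1\delta$. Since $\lambda\kappa_0\lesssim I$, this proves (i).
If $db^d\to0$, then $\lambda\kappa_0\sim I$ by Lemma~\ref{lem:run}, and the second bound proves (ii).

\emph{The remaining case of (ii).}
We may now assume that $d$ is fixed and $b\ge b_0>0$. In this paragraph, implied constants may depend on $d$ and $b_0$.
Note that $n\to\infty$ by (i).
Let $Q$ be the law of a cycle in which the waiting string is reweighted by $e^{IT-\Gamma(I)}$ and $R$ is geometric with parameter $q$.
Its mean length is $\ell=\Gamma'(I)+1/(1-q)$.
The log-likelihood ratio of $Q$ to $P_\vartheta$ on one cycle is
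\[
 Y_\vartheta=IT-\Gamma(I)+R\ln\frac q\vartheta+\ln\frac{1-q}{1-\vartheta}.
\]
For both values of $\vartheta$, \eqref{eq:I} gives $\Exp_QY_\vartheta=I\Gamma'(I)-\Gamma(I)+C/(1-q)=I\ell$.

At $z=e^I\le\frac1{2b}$ we have $\Exp z^T\le e^{2C}\le\frac1{4ab}$, so the denominator in \eqref{eq:pgf} is at least $4ab^{d+1}$.
Hence $\Gamma'(I)$ and $\Gamma''(I)=\Var_QT$ are $O(1)$.
By Pinsker's inequality, $\ln^2(q/\vartheta)\le(q-\vartheta)^2/b^2=O(C)=O(I)$. Therefore $\Var_QY_\vartheta=O(I)$.

Fix $\eta\in(0,1)$ and take $J=\lceil(1+\eta)n/\ell\rceil$ independent cycles from $Q$.
For large $n$, Chebyshev's inequality shows that with probability at least $\frac12$ they contain at least $n$ bits and both sums of the $Y_\vartheta$ are at most $JI\ell+O(\sqrt{JI})$.
On this event the cycles determine the first $n$ bits. Summing the smaller of the two probabilities $P_\vartheta$ over the event gives
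\[
 2\delta\ge\tfrac12\exp\bigl(-(1+\eta)nI-O(1+\sqrt{nI})\bigr).
\]
Let $\delta\to0$ and then $\eta\to0$.
\end{proof}

\subsubsection{Many rare windows}

Let $S$ consist of $M$ windows, each of the same mass $m$ under $P_0$, and put
\[
 \mu=Mm,\qquad \sigma=\max_{w\in S}\sum_{0<j<d}P_0^j(w,S).
\]

\begin{lemma}[Simulation from independent samples]\label{lem:sim}
Let $0<\eta\le\frac1{10}$ and $M\sigma+\mu\le\eta b$, and start the source at a successor of a window in $S$.
Suppose that for each $w\in S$ we independently receive a $\mathrm{Poisson}(\nu)$ number of draws from row $w$ of $P_\vartheta$, where $\nu=(1+2\eta)(1+4\eta)nm$.
Then, without knowing $\vartheta$, we can generate $n$ bits whose law is within $2e^{-\eta^2n\mu/3}$ of the trajectory law in total variation.
\end{lemma}

\begin{proof}
An \emph{excursion} starts at a successor $u$ of a window in $S$, runs until the hitting time $\tau\ge0$ of $S$, and then emits one more bit.
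Only this last bit involves $\vartheta$, so we study $\tau$ and $W_\tau$ under $P_0$.

\emph{Step 1 (where an excursion ends).}
The window $u$ is reached from a window of $S$ in one step of probability at least $b$. Hence, for $w\in S$,
\[
 \Prob_u\{\tau<d-1\}\le\sigma/b,\qquad \Prob_u\{\tau=d-1,\,W_\tau=w\}\le m/b .
\]
In particular $\Prob_u\{\tau<d\}\le\eta$. For $t\ge d$, the last $d$ bits are independent of the earlier ones, so
\begin{equation}\label{eq:hazard}
 \Prob_u\{\tau=t,\,W_\tau=w\}\le m\,\Prob_u\{\tau>t-d\}.
\end{equation}
For the same reason, $\mu\,\Exp_u\tau=\Exp_u\sum_{t<\tau}\mathbf 1\{W_{t+d}\in S\}$.
The visits counted here lie in $[\tau,\tau+d)$, so $\mu\,\Exp_u\tau\le1+\sigma$. Summing over $t$,
\begin{equation}\label{eq:label}
 \Prob_u\{W_\tau=w\}\le\frac{\sigma+m}b+m\,\Exp_u\tau\le\frac{1+2\eta}M .
\end{equation}

\emph{Step 2 (how long it lasts).}
Let $z=1/(1+\eta\mu)$ and $\phi=\Exp_uz^{\tau+1}$. By \eqref{eq:hazard},
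\[
 \phi\le\eta+\mu z\sum_{j\ge0}z^j\,\Prob_u\{\tau+1>j\}=\eta+\frac{1-\phi}\eta .
\]
Thus $\phi\le\frac{1+\eta^2}{1+\eta}\le e^{-\eta(1-3\eta/2)}$ for every such $u$.
Put $J=\lceil(1+3\eta)n\mu\rceil$. By Markov's inequality and successive conditioning, the first $J$ excursions contain at most $n$ bits with probability at most
\[
 z^{-n}e^{-J\eta(1-3\eta/2)}\le e^{-\eta^2n\mu}.
\]

\emph{Step 3 (rejection sampling).}
Put the received samples in random order. They form a $\mathrm{Poisson}(M\nu)$ number of independent pairs $(w,\xi)$, with $w$ uniform on $S$ and $\xi$ drawn from row $w$.
At the current window $u$, read the next pair and accept it with probability $M\Prob_u\{W_\tau=w\}/(1+2\eta)$. This is at most one by \eqref{eq:label}.
On acceptance, generate the path from $u$ to $S$ conditioned on $W_\tau=w$, and append $\xi$.
With an unlimited supply of pairs, this produces exactly the source $P_\vartheta$.

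Each pair is accepted with probability $1/(1+2\eta)$, whatever the past. So the number accepted is $\mathrm{Poisson}((1+4\eta)n\mu)$.
By the Poisson lower-tail bound, it is less than $J$ with probability at most $e^{-\eta^2n\mu/3}$.
Outside this event and the event of Step~2, we obtain $n$ bits.
\end{proof}

\begin{lemma}[Windows that rarely overlap]\label{lem:code}
Let $d\to\infty$ and $1\le k\le d$, where $k$ is constant or tends to infinity. There are sets $S$ as above with
\[
 m\le m_k,\qquad \ln M\sim\ln V_k,\qquad (M\sigma+\mu)/b\to0 .
\]
\end{lemma}

\begin{proof}
\emph{Constant $k$.}
Let $L=\lceil\ln^2d\rceil$, and take the windows with exactly $k$ ones, all at positions divisible by $L$.
Then $M=\binom{\lfloor d/L\rfloor}k$, so $\ln M\sim k\ln d\sim\ln V_k$.
A shift by $0<j<L$ moves the ones off these positions, so $P_0^j(w,S)=0$ for $w\in S$.
For $j\ge L$, a visit to $S$ requires $L$ new bits with at most $k$ ones.
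Hence $M\sigma\le d^{k+1}(L+1)^kb^{L-k}$, while $\mu\le d^kb^{d-k}$. Both are $o(b)$, since $b<\frac12$.

\emph{Growing $k$.}
Since $V_{\lfloor d/2\rfloor}\ge2^{d-1}$ and $m_k$ increases with $k$, we may assume $k\le d/2$.
Let $\ell=\lceil\log_2k\rceil+2$ and $i=\ell+2$.
Take the windows $1^\ell0\,x\,0$, where $x$ has length $d-i$, has exactly $k-i$ ones, and does not contain $1^\ell$.
Such a window ends in $0$ and contains $1^\ell$ only at its start.
So no nonempty proper suffix of one is a prefix of another or of itself, and $\sigma=0$.
Also $m=m_{k-2}$ and $\mu/b\le a^\ell b\le1/\ell\to0$.

Among strings of length $d-i$ with $k-i$ ones, the fraction containing $1^\ell$ is at most $(d-i)\bigl(\frac{k-i}{d-i}\bigr)^\ell\le k2^{1-\ell}\le\frac12$.
Hence, once $i\le k/2$,
\[
 V_k\ge M\ge\frac12\binom{d-i}{k-i}\ge\frac12\Bigl(\frac k{2d}\Bigr)^i\binom dk\ge\frac12\Bigl(\frac k{2d}\Bigr)^i\frac{V_k}{k+1}.
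\]
Since $\ln V_k\ge\frac k2\ln\frac{2d}k$ and $i=o(k)$, we get $\ln M\sim\ln V_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(iii)]
Let $k$ attain the maximum in $N_1$, and take $S$ from Lemma~\ref{lem:code}; then $M\to\infty$.
Fix $0<\eta\le\frac1{100}$ and put
\[
 n=\Bigl\lfloor(1-10\eta)\frac{\ln(M/\delta)}{\kappa m}\Bigr\rfloor .
\]
In the Poisson experiment of Lemma~\ref{lem:sim}, the rows are independent.
So the best probability of recovering a uniform $\vartheta$ is $(1-\Omega/2)^M$, where $\Omega$ is the overlap for one row.
Apply Lemma~\ref{lem:poisson} with $K=\kappa$.
Since $(1+2\eta)(1+3\eta)(1+4\eta)(1-10\eta)\le e^{-\eta}\le1-\frac\eta2$, we get $\Omega\ge e^{-\eta^{-3}}(\delta/M)^{1-\eta/2}$.
Eventually, therefore, $M\Omega\ge8\delta$ and
\[
 (1-\Omega/2)^M\le e^{-4\delta}\le1-2\delta .
\]
Moreover, eventually Lemma~\ref{lem:sim} applies and $n\mu\ge\frac12M\ln(M/\delta)$, so the simulation error is less than $\delta$.
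Thus $n$ bits recover $\vartheta$ with probability less than $1-\delta$, and $(*)$ gives $n^\star>n$.
By Lemma~\ref{lem:code}, $n^\star\ge(1-10\eta-o(1))N_1$. Let $\eta\to0$.
\end{proof}

\subsection{Summing over windows}

Write $U=1/(\kappa b^d)\ge1$. By Proposition~\ref{prop:size},
\begin{equation}\label{eq:N}
 1/I\asymp U,\qquad N_1\gtrsim DU,\qquad N\asymp\Lambda U\asymp\text{the right side of \eqref{eq:order}}.
\end{equation}
Let $\omega_w>0$ be weights with sum at most one. Theorem~\ref{thm:window} and a union bound show that, on a given source, the estimator succeeds with probability at least $1-\delta$ at every length
\begin{equation}\label{eq:union}
 n\ge\frac1{1-\eta}\max_w\frac{\ln(1/\delta)+\ln(1/\omega_w)}{I_w}+O_\eta(U).
\end{equation}
The weights may depend on the source, as the estimator does not use them. All bounds below are uniform over sources.

For $0<\beta<1$, let the \emph{$\beta$-level} of $w$ be the largest $k\in\{0,\dots,d\}$ with $\pi(w)>(1-\beta)m_k$.
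At most $V_k/\beta$ windows have $\beta$-level $k$.
This is trivial for $k=d$. For $k<d$, apply Proposition~\ref{prop:major} to $\varphi(y)=(m_{k+1}-y)_+$.
Each such window contributes at least $\beta m_{k+1}$ to the left side, and the right side is at most $V_km_{k+1}$.

\begin{proof}[Proof of Theorem~\ref{thm:order}]
\emph{Upper bound.}
Give weight $\frac14$ to each constant window, and weight $2^{-k-3}/V_k$ to each other window of $\frac12$-level $k$.
The weights sum to at most one, and $\ln(1/\omega_w)\lesssim1+\ln V_k$.
We claim that a non-constant window of $\frac12$-level $k$ satisfies
\[
 (1+t_w)\ln V_k\lesssim(1+D)\,b^{-d}.
\]
By Theorem~\ref{thm:hit}(ii), $1+t_w\le5b^{1-d}$.
This proves the claim if $bd<2$, as $\ln V_k\le d$. It also proves it if $k\le2$, by Proposition~\ref{prop:size}(iii).
In the remaining case $\pi(w)>\frac12m_k\ge\frac18b^{d-2}\rho^{k-2}$, so Theorem~\ref{thm:hit}(iv) gives
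\[
 1+t_w\lesssim b^{1-d}\rho^{-(k-2)}+b^{-d}/d .
\]
Use Proposition~\ref{prop:size}(iii) for the first term and $\ln V_k\le d$ for the second. The claim follows.

Hence $\ln(1/\omega_w)/I_w\lesssim(1+D)U$ for every $w$, and \eqref{eq:union} gives
\begin{equation}\label{eq:upper}
 n^\star\le\frac{N_0}{1-\eta}+O_\eta\bigl((1+D)U\bigr).
\end{equation}
With $\eta=\frac12$, this is $O(\Lambda U)$.

\emph{Lower bound.}
By Theorem~\ref{thm:lower}(i), $n^\star\gtrsim U\ln\frac1\delta$.
By Theorem~\ref{thm:lower}(iii), there is a universal $d_0$ such that $n^\star\ge\frac12N_1\gtrsim DU$ for $d\ge d_0$.
For $d<d_0$ we have $D\le d_0\lesssim\ln\frac1\delta$.
In both cases $n^\star\gtrsim\Lambda U$, and \eqref{eq:N} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Since $\Lambda\to\infty$, we have $U=o(N)$.

\emph{Lower bound.}
If $d$ is bounded, then $\delta\to0$. As $\kappa m_k\ge\kappa m_1\ge I$ for $k\ge1$, we get $N\sim N_0$, and Theorem~\ref{thm:lower}(ii) applies.
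If $d\to\infty$, Theorem~\ref{thm:lower}(iii) covers $N_1$.
The term $N_0$ is then covered by Theorem~\ref{thm:lower}(ii) if $\delta\to0$, and is $O(U)=o(N)$ if $\delta$ is bounded below.

\emph{Upper bound.}
If $D$ is bounded, \eqref{eq:upper} suffices. So let $D\to\infty$.
Then $d\to\infty$, and eventually $b\ge1/\ln d$, because $D\le4b\ln(1+d)$ when $b\le\frac14$. Consequently
\[
 \zeta:=2^{-d}+a^{d/2}/b+d\,a^d=o(1/d).
\]
Fix $0<\eta<\frac12$ and put $\ell=\lceil b^{-1}\ln(1/\eta)\rceil$, so that $a^\ell\le\eta$.
Call $j\ge1$ a period of $w$ if $w_i=w_{i+j}$ for all $1\le i\le d-j$.
We bound the ratio in \eqref{eq:union} for three kinds of windows.

\emph{Constant windows} receive weight $\frac18$ each. Their ratio is at most $N_0+O(U)$.

\emph{Non-constant windows of $\eta$-level $0$, or with a period at most $\ell$,} share weight $\frac14$ equally.
There are at most $\eta^{-1}+2^{\ell+1}$ of them, so $\ln(1/\omega_w)=O_\eta(1/b)$.
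They satisfy both $I_w\ge I$ and $I_w\ge\kappa b^{d-1}/5$. Their ratio is therefore at most $N_0+O_\eta(U)$.

\emph{Every other window} has $\eta$-level $k\ge1$ and receives weight $c_\eta V_k^{-1-\eta}$.
These weights sum to at most $c_\eta\eta^{-1}\sum_k2^{-k\eta}$, which is at most $\frac12$ for a suitable $c_\eta>0$.
For $0<j<d$, the probability $P^j(w,w)$ vanishes unless $j$ is a period of $w$.
By the theorem of Fine and Wilf~\cite{fw}, the greatest common divisor of two periods with sum at most $d$ is a period.
So every period up to $d/2$ is a multiple of the least one, which exceeds $\ell$. Hence
\[
 G(w)\le\sum_{i\ge0}a^{i\ell}+\sum_{j>d/2}a^j\le\frac1{1-\eta}+\frac{a^{d/2}}b .
\]
Since $\pi(w)\ge\max\{(1-\eta)m_k,\,b^d\}$, Theorem~\ref{thm:hit}(iii) gives
\[
 1+t_w\le\frac1{(1-\eta)^2m_k}+\zeta b^{-d}.
\]
The ratio of such a window is thus at most
\[
 \frac{1+t_w}\kappa\Bigl((1+\eta)\ln\frac{V_k}\delta+O_\eta(1)\Bigr)
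 \le\frac{1+\eta}{(1-\eta)^2}\,N_1+O_\eta\Bigl(U\bigl(1+\zeta d+\zeta\ln\tfrac1\delta\bigr)\Bigr).
\]
The last term is $o(N)$. By \eqref{eq:union}, $\limsup n^\star/N\le(1+\eta)/(1-\eta)^3$. Let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:limits}]
In each case $\Lambda\to\infty$, so it suffices to evaluate $N$.
For (i), use $\ln V_k\le k\ln(d+1)$ for all $k$, $\ln V_k\sim k\ln d$ for fixed $k$, and $N_0=O_\delta(U)$.
Part (ii) follows from $I\le\kappa m_1$.

For (iii), $t(1-t)\sim ab$ uniformly on $[b,b']$ as $\gamma\to0$. Hence $q-b\sim(b'-b)/2\sim b\gamma$ and
\[
 \kappa\sim C=\int_b^q\frac{q-t}{t(1-t)}\,dt\sim\frac{b\gamma^2}{2a}.
\]
Moreover $IH\le2C\to0$, and $IH\le\Gamma(I)\le-\ln(1-IH)$ by \eqref{eq:mgf}, so $\Gamma(I)\sim IH$.
Now \eqref{eq:I} gives $I\sim C/(1+aH)=Cb^d$. Thus $N_0$ is asymptotic to the term $k=0$.
\end{proof}

\end{document}
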